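\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CU}{\mathcal U}
\newcommand{\CV}{\mathcal V}
\DeclareMathOperator{\Pic}{Pic}

\title[Curves of arbitrary genus on a cubic threefold]{Main Components of the Space of Curves of Arbitrary Genus on a Cubic Threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth cubic threefold. For every genus $g\geqslant 1$ and degree $e\geqslant g+4$, we show that a main component of $\overline{M}_{g,0}(X,e)$ either comes from the universal family of lines, or consists of multiple covers, or has dimension $2e$ and generically parametrizes embedded curves with semistable normal bundle. The range is optimal for all $g\geqslant 2$. We list the components of the first two kinds when $e\geqslant\max\{2g+3,3g-1\}$. We also disprove the analogue for $X$ of Ein's irreducibility theorem for space curves: on the Fermat cubic, the Hilbert scheme of smooth curves of degree $11k$ and genus $10k+1$ is reducible for infinitely many $k$.
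\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\BP^4$ be a smooth cubic threefold over $\BC$ with hyperplane class $H$. An irreducible component of the Kontsevich space $\overline{M}_{g,0}(X,e)$ is a \emph{main component} if its general member has smooth domain. Each has dimension at least $2e$. Feng \cite[Theorem 1.1]{Fen25} proved that for $g=1$ and $e\geqslant 5$ there are two main components: the locus $N_e$ of covers of lines, and one component of dimension $2e$ whose general member is birational onto its image. We study the main components in every genus, in the range $e\geqslant g+4$ that extends Feng's.

Let $V$ be the Fano surface of lines on $X$, with universal family $\pi:\CU\to V$ and evaluation map $ev:\CU\to X$. A non-constant map from a smooth curve to $X$ is \emph{ruled} if it factors through $ev$.

\begin{theorem}\label{main}
Let $X$ be a smooth cubic threefold, $g\geqslant 1$ and $e\geqslant g+4$. Every main component $M$ of $\overline{M}_{g,0}(X,e)$ is of exactly one of the following types.
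\begin{itemize}
\item \textup{(Balanced)} $M$ is generically smooth of dimension $2e$. Its general member is an embedding with semistable normal bundle, and there are members through $e$ general points of $X$.
\item \textup{(Ruled)} The general member of $M$ is ruled.
\item \textup{(Multiple)} The general member of $M$ is not ruled, and is a multiple cover of a rational curve or of a member of a balanced component. This can happen only if $e\leqslant 2g+2$.
\end{itemize}
A balanced component always exists. For every $g\geqslant 2$ and $e=g+3$, there is a main component of none of these types.
\end{theorem}

The ruled components can be listed. Let $\Phi$ be an irreducible component of the moduli space of non-constant maps $\phi$ from smooth genus $g$ curves to $V$, and put $\delta_\Phi=\deg\phi^*K_V$. We call $\Phi$ \emph{large} if $\dim\Phi\geqslant\delta_\Phi+g-1$.

\begin{theorem}\label{list}
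Let $g\geqslant 1$ and $e\geqslant 2g+3$.
\begin{enumerate}[(i)]
\item If $g\leqslant 6$, the only main component that is not balanced is the locus $N_e$ of covers of lines, which has dimension $2e+2g$.
\item If $e\geqslant 3g-1$, the main components that are not balanced are $N_e$ and, for each of the finitely many large $\Phi$, one ruled component $N_{e,\Phi}$ of dimension $2e+\dim\Phi-\delta_\Phi-g+1$. These components are pairwise distinct.
\item On every $X$, large $\Phi$ exist for all $g\gg 0$. If $X$ has an Eckardt point, they exist for all $g\geqslant 7$.
\end{enumerate}
\end{theorem}

One might expect the extra components to disappear when only smooth curves are allowed. Let $\CH^{e,g}(X)$ be the Hilbert scheme of smooth connected curves of degree $e$ and genus $g$ in $X$. Ein \cite{Ein86,Ein87} showed that the corresponding scheme for $\BP^r$, $r=3,4$, is irreducible when $e\geqslant g+r$. No bound of the form $e\geqslant g+\text{const}$ works for all cubic threefolds.

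\begin{theorem}\label{hilb}
Let $g\geqslant 1$ and $e\geqslant g+4$. The general member of a component of $\CH^{e,g}(X)$ that is not balanced is a bisection of a scroll contained in $X$. Such a component exists, and $\CH^{e,g}(X)$ is reducible, in each of the following cases:
\begin{enumerate}[(i)]
\item $X$ is general, $e\geqslant 1350$ and $g=e-89$;
\item $X$ is the Fermat cubic and $(e,g)=(11k,10k+1)$, for infinitely many $k$.
\end{enumerate}
\end{theorem}

Behind these statements is a dimension bound that holds in all degrees and genera.

\begin{theorem}\label{dim}
Let $g\geqslant 0$ and $e\geqslant 1$. The locus in $\overline{M}_{g,0}(X,e)$ of maps with smooth domain that are birational onto their images and not ruled has dimension at most $\max\{2e,\ e+g+3\}$.
\end{theorem}

One part of Feng's theorem is not extended here: we do not prove that the balanced component is unique when $g\geqslant 2$.

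\subsection{Geometric Manin's Conjecture}
This conjecture \cite{LT19,LRT25} attributes the pathological families of curves of large degree on a Fano variety to maps that do not decrease Fujita's $a$-invariant, and it predicts the number of remaining families. For a cubic threefold the relevant map is $ev:\CU\to X$. Theorem \ref{main} finds the exact degree from which $\CU$ accounts for every main component of birational maps that is not balanced. This degree lies well outside the Brill--Noether range: when $2e<3g-3$, a balanced component cannot dominate $M_g$.

\subsection{Results and strategies}

\subsubsection{Ruled components}
A ruled map is given by a map $\phi:C\to V$ and a section of a $\BP^1$-bundle over $C$, so these families are counted by Riemann--Roch. Smooth ruled curves form components with $e\geqslant g+4$ when $V$ contains a curve whose canonical degree is large compared with its geometric genus. For general $X$ we use a curve studied by Lahoz, Naranjo and Rojas \cite{LNR21}. For the Fermat cubic we use totally geodesic curves in a ball quotient found by Roulleau \cite{Rou11}.

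\subsubsection{Balanced components}
If the general curve $C$ of a component has unstable normal bundle, then it moves in a surface $\Sigma$ determined by the destabilizing subbundle. This argument is due to Shen \cite{She12} for rational curves, and it is also used in \cite{BLRT22,Fen25}. If the surfaces $\Sigma$ form a family of dimension $p$, the component has dimension at most
\[
e+g-1+p-(K_\Sigma+H)\cdot C .
\]
When $\Sigma$ is not a scroll, the $a$-invariant gives $(K_\Sigma+H)\cdot C\geqslant 0$, but it says nothing about $p$. Our main new ingredient is the estimate
\[
p\leqslant (K_\Sigma+H)\cdot C+4
\]
of Theorem \ref{key}, in which hyperplane sections give equality. It rests on a Chern class inequality that uses the identity $c_1(X)^2=c_2(X)$.

\subsection{Comparison to genus one}
In genus one, the bound on the $a$-invariant already rules out an unstable normal bundle, and the low degrees are covered by \cite{HRS05}. In higher genus, curves in hyperplane sections form families of dimension $e+g+3$, which exceeds $2e$ when $e<g+3$. The count of surfaces must therefore be exact. Our proof uses no degeneration of the general curve and no induction on the degree.

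\subsection{Previous works}
Rational curves on cubic hypersurfaces are classified in \cite{Sta00,CS09}. Feng and Okamura \cite{FO26} extend the genus one theorem to del Pezzo threefolds of degrees $4$ and $5$. For maps of large degree from a fixed curve of any genus, see \cite{LRT25,JLR26}, and \cite{Has24} for hypersurfaces of large dimension. Curves in hyperplane sections of $X$ are studied in \cite{MN09,Nas10}. In particular, Mukai and Nasu found a generically non-reduced component of $\CH^{8,5}(X)$, which has $e=g+3$. Double covers are used to produce reducible Hilbert schemes in projective space in \cite{CIK17}, and interpolation for general nonspecial curves in projective space is treated in \cite{ALY19}.

\medskip
\noindent\textbf{Leitfaden:} Section \ref{prelim} fixes notation and recalls standard facts. Section \ref{surfaces} bounds the number of moduli of surfaces in $X$. Section \ref{ruled} deals with ruled maps. Section \ref{balanced} deals with the remaining maps and ends with the proofs of the four theorems.

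\section{Preliminaries}\label{prelim}

We work over $\BC$. Domains of maps are smooth projective connected curves unless we say otherwise. A map is called \emph{birational} if it is birational onto its image. Pullbacks of $H$ are again denoted by $H$.

We use two consequences of Riemann--Roch and Clifford's theorem on a curve of genus $g$. A special line bundle has at most $g$ independent sections. A line bundle with at least $r$ independent sections, where $1\leqslant r\leqslant g+1$, has degree at least $2r-2$.

\subsection{Deformation theory of curves}
Let $Y$ be a smooth projective variety. A \emph{family of maps} to $Y$ is an irreducible variety $W$ with a family of curves $\CC\to W$ and a morphism $\CC\to Y$, non-constant on fibres, such that $W\to\overline{M}_{g,0}(Y)$ is generically finite onto its image. We freely shrink $W$ or replace it by a generically finite cover.

Let $f:C\to Y$ correspond to a general $w\in W$. Write $N_f$ for the cokernel of $T_C\to f^*T_Y$, write $N$ for $N_f$ modulo torsion, and put $T=T_wW$. There is a natural map $T\to H^0(N)$. For general $p_1,\dots,p_k\in C$, let $T(-p_1-\dots-p_k)$ be the space of vectors whose image vanishes at all the $p_i$. Let $\CC^k$ be the $k$-fold fibre product over $W$. Projection to $W$ identifies $T(-p_1-\dots-p_k)$ with the kernel of the differential of
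\[
ev_k:\CC^k\to Y^k
\]
at $(w,p_1,\dots,p_k)$.

\begin{lemma}[cf. \cite{AC81}]\label{AC}
For a family $W$ of birational maps, $T\to H^0(N)$ is injective. If $Y$ is a surface, then $\dim W\leqslant\max\{g,\ g-1-\deg f^*K_Y\}$.
\end{lemma}

\begin{proof}
A birational map is determined by its image, and two distinct integral curves of given degree meet in a bounded number of points. So $ev_k$ is generically finite for large $k$, and $T(-p_1-\dots-p_k)=0$. On a surface, $N$ is a line bundle of degree at most $2g-2-\deg f^*K_Y$.
\end{proof}

For a map of degree $e$ to $X$ we have $\deg N_f=2e+2g-2$ and $\chi(N_f)=2e$.

\subsection{Smooth cubic threefolds}
We have $\Pic X=\BZ H$, so the degree of every surface in $X$ is divisible by $3$. Also $c_1(T_X)=2H$ and $c_2(T_X)=4H^2$. Every component of $\overline{M}_{0,0}(X,e)$ has dimension $2e$ \cite{Sta00}.

The following facts are in \cite{CG72,Bea82}. The surface $V$ is smooth and embeds in its Albanese variety, so it contains no rational curves. The bundle $\Omega_V$ is globally generated, and $\CU$ is the bundle of its rank one quotients, with tautological class $H$. The class $K_V$ is the Pl\"ucker class, and $K_V^2=45$. It follows that the ramification divisor of $ev$ lies in $|2\pi^*K_V|$. The map $ev$ is finite away from the finitely many Eckardt points, at which the tangent hyperplane section of $X$ is a cone over a smooth plane cubic.

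A map $f:C\to X$ is ruled exactly when $C\times_X\CU$ has a component mapping birationally to $C$. This condition is constructible, and it is stable under specialization because $\CU$ is proper. So it is closed among maps with smooth domain.

\begin{lemma}\label{notruled}
Let $W$ be a family of birational immersions of genus $g\geqslant 1$ to $X$. If $T$ generates $N$ at the general member, then the general member is not ruled.
\end{lemma}

\begin{proof}
Otherwise we may assume that the whole family lifts to $\CU$. For the general lift $\tilde f$, the map $T\to H^0(N_f)$ factors through $H^0(N_{\tilde f})$. So $N_{\tilde f}\to N_f$ is surjective, and $\tilde f$ misses the ramification divisor. Since $K_V$ is ample, $\pi\circ\tilde f$ is constant. Then $f$ maps to a line, which is impossible.
\end{proof}

Let $B\subset V$ be an integral curve with normalization $\widetilde B$ of genus $b$, and let $\delta=K_V\cdot B$. Put $\Sigma_B=\CU\times_V\widetilde B$, with fibre class $F$. On this surface $H^2=\delta$ and
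\begin{equation}\label{Kscroll}
K_{\Sigma_B}\equiv -2H+(\delta+2b-2)F .
\end{equation}
The image of $\Sigma_B$ in $X$ is called a \emph{scroll}. Every integral surface in $X$ that is covered by lines is a scroll.

\begin{lemma}\label{scroll}
We have $b\geqslant 1$ and $\delta\geqslant 3$. The map $\Sigma_B\to X$ is birational onto its image, and it is finite if $b\geqslant 2$. A family of birational genus $b$ maps to $V$ has dimension at most $b-1$.
\end{lemma}

\begin{proof}
A surface with two lines through its general point is a plane or a quadric, and $X$ contains neither. This gives birationality, and $\delta$ is the degree of the scroll. If a curve is contracted, the scroll is the cone at an Eckardt point, and $b=1$. The last claim follows from the injectivity in Lemma \ref{AC}, since here $\deg N<2b-2$.
\end{proof}

\subsection{Vector bundles on curves}

\begin{lemma}\label{interp}
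Let $N$ be a semistable bundle of rank two and slope $e+g-1$ on a curve of genus $g$, with $e\geqslant g+4$. Then $H^1(N(-D))=0$ for every effective divisor $D$ of degree at most $2$, and for a general effective divisor $D$ of degree $e$.
\end{lemma}

\begin{proof}
In the first case $N(-D)$ is semistable of slope greater than $2g-2$. For the second, note that $h^0(N)=2e$ and that every line subbundle has at most $e$ sections. Suppose $k<e$ is minimal such that $H^0(N(-p_1-\dots-p_k))$ does not generically generate $N$ for general $p_i$. This space has dimension $2e-2k\geqslant 2$, and it determines a line subbundle $L(p_1,\dots,p_k)$. Since $H^0(N(-p_1-\dots-p_{k+1}))\neq 0$, any $k$ out of $k+1$ general points determine the same subbundle. So $L$ does not depend on the points, and $h^0(L)\geqslant 2e-k>e$, a contradiction. Hence each of $e$ general points imposes two conditions.
\end{proof}

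\section{Moduli of surfaces in \texorpdfstring{$X$}{X}}\label{surfaces}

Throughout this section, $\CP$ is an irreducible $p$-dimensional subvariety of a linear system on $X$. We assume that its general member $\Sigma_0$ is an integral surface and is not a scroll. Let $\nu:\Sigma\to X$ be the minimal resolution of the normalization of $\Sigma_0$. We write
\[
K=K_\Sigma,\qquad A=K+H,\qquad x=H^2\geqslant 3,\qquad y=A\cdot H,\qquad \chi=\chi(\CO_\Sigma).
\]
The first lemma is a form of the bound $a(\Sigma,H)\leqslant 1$ of \cite{Fen25}.

\begin{lemma}\label{nef}
The divisor $A$ is nef.
\end{lemma}

\begin{proof}
Otherwise $A$ is negative on a $K$-negative extremal ray. If the ray is spanned by a $(-1)$-curve, that curve has $H$-degree $0$, contradicting minimality. If it is spanned by the fibre of a $\BP^1$-bundle, the fibres map to lines. If $\Sigma=\BP^2$, then $x\in\{1,4\}$ is not divisible by $3$.
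\end{proof}

The moving part of a linear system is taken on a smooth blowup of $\Sigma$ where it is basepoint free, unless we say otherwise.

\begin{prop}\label{chern}
Suppose $p\geqslant 1$. There is a $p$-dimensional subspace $\CV\subset H^0(\Sigma,K+2H)$ whose moving part $P$ satisfies
\begin{equation}\label{chernineq}
P^2+P\cdot H\leqslant 12\chi+5y-2x .
\end{equation}
\end{prop}

\begin{proof}
Resolve the surfaces simultaneously over a dense open subset of $\CP$. Let $\Sigma'\to\Sigma$ be a smooth blowup which dominates the resulting resolution of $\Sigma_0$, and on which the tangent planes of $\Sigma_0$ extend to a subbundle:
\[
0\to T'\to T_X|_{\Sigma'}\to\Lambda\to 0 .
\]
A tangent vector to $\CP$ gives a first order deformation of the resolution and of its map to $X$. Locally this is a section of the pullback of $T_X$, defined up to vector fields tangent to the surface. So it gives a section of $\Lambda$. On the smooth locus of $\Sigma_0$ this is the usual inclusion $T\CP\subset H^0(\CO_{\Sigma_0}(\Sigma_0))$. We thus obtain a $p$-dimensional subspace $\CV\subset H^0(\Lambda)$.

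The wedge product with $\bigwedge^2T_\Sigma$ defines a map $\nu^*T_X\to\CO(K+2H)$. On $\Sigma'$ it induces an injection of $\Lambda$ into the pullback of $\CO(K+2H)$. Hence $\CV\subset H^0(\Sigma,K+2H)$ and
\begin{equation}\label{LH}
\Lambda\cdot H\leqslant x+y .
\end{equation}

Next we bound $\Lambda^2$. We have $c_1(T')=2H-\Lambda$ and $c_2(T')=4H^2-2H\cdot\Lambda+\Lambda^2$. So the bundle $E=T'^\vee(2H)$ has $c_2(E)=\Lambda^2+4x$. It is a quotient of the pullback of the globally generated bundle $\Omega_{\BP^4}(2)$. Fix a dense open set $\Sigma^\circ$ over which $\Sigma'\to\Sigma\to\Sigma_0$ are isomorphisms. A general $\omega\in H^0(\Omega_{\BP^4}(2))$ has exactly $c_2(E)$ zeros as a section of $E$, and they all lie in $\Sigma^\circ$.

Now regard $\omega$ as a section of $\Omega_\Sigma(2H)$, and let $D$ be the divisorial part of its zero scheme. It is supported outside $\Sigma^\circ$. As $\omega$ is general, it does not vanish along any curve of $\Sigma\setminus\Sigma^\circ$ on which $\nu$ is non-constant. So $D$ is contracted by $\nu$, which gives $H\cdot D=0$, $D^2\leqslant 0$ and $K\cdot D=A\cdot D\geqslant 0$. As a section of $\Omega_\Sigma(2H-D)$, the form $\omega$ has isolated zeros. Therefore
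\[
\Lambda^2+4x\leqslant c_2(\Omega_\Sigma(2H-D))=c_2(\Sigma)+2K\cdot H+4x-K\cdot D+D^2 .
\]
We have $c_2(\Sigma)=12\chi-K^2$, $K\cdot H=y-x$ and $K^2=A^2-2y+x\geqslant x-2y$. Thus
\begin{equation}\label{L2}
\Lambda^2\leqslant 12\chi+4y-3x .
\end{equation}

Finally, blow up further so that $\Lambda=P+Z$, with $P$ basepoint free and $Z$ effective. The bundle $T_X(1)\cong\Omega^2_X(3)$ is globally generated, so $\Lambda+H$ is nef. Hence
\[
(\Lambda+H)^2-(P+H)^2=Z\cdot\big((\Lambda+H)+P+H\big)\geqslant Z\cdot H .
\]
This rearranges to $P^2+P\cdot H\leqslant\Lambda^2+\Lambda\cdot H$. Now apply \eqref{LH} and \eqref{L2}.
\end{proof}

\begin{theorem}\label{key}
Let $C\subset\Sigma$ be an integral curve with $C^2\geqslant 0$ and $K\cdot C<0$. Put
\[
e=H\cdot C,\qquad t=A\cdot C,\qquad c=\chi(\CO_C(K+2H))=e+t+1-p_a(C).
\]
If $c\leqslant p$ and $c\leqslant e-1$, then $p\leqslant t+4$.
\end{theorem}

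\begin{proof}
Suppose that $p\geqslant t+5$. In particular $p\geqslant 5$. Since $C$ is nef and $K\cdot C<0$, we have $h^0(K)=0$. So $\chi=1-q$, where $q$ is the irregularity. By Kawamata--Viehweg vanishing, $A$ and $K+2H$ have no higher cohomology, and
\[
a:=h^0(A)=\chi+\frac y2,\qquad h^0(K+2H)=\chi+x+y\geqslant p .
\]

\smallskip
\noindent\emph{Case 1: $H^1(\CO_C(K+2H))\neq 0$.} Then $H^2(K+2H-C)\neq 0$, so $C-2H$ is effective and $t\geqslant 2y$. Hence $y\leqslant(p-5)/2$ and $x\geqslant p-1-y\geqslant(p+3)/2$. By \eqref{chernineq},
\[
P^2+P\cdot H\leqslant 12+\frac{5(p-5)}2-(p+3)=\frac{3p-7}2 .
\]
If $\CV$ maps $\Sigma$ onto a curve, then $P$ is numerically a sum of at least $p-1$ members of a covering family. These are not lines, so $P\cdot H\geqslant 2p-2$, which is too large. If $\CV$ maps $\Sigma$ onto a surface, then $P^2\geqslant p-2$. The Hodge index theorem gives $(P\cdot H)^2\geqslant(p-2)(p+3)/2\geqslant p^2/4$. So $P^2+P\cdot H\geqslant(3p-4)/2$, which is again too large.

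\smallskip
\noindent\emph{Case 2: $H^1(\CO_C(K+2H))=0$.} Put $j=e-c\geqslant 1$. Adjunction gives $(K+2H-C)\cdot C=-2j<0$, so neither $K+2H-C$ nor $A-C$ is effective. Thus $h^0(K+2H)\leqslant c\leqslant p$, and we conclude that
\[
\CV=H^0(K+2H),\qquad p=c=\chi+x+y .
\]

We first bound $x$. If $a=0$, the right side of \eqref{chernineq} equals $-y-2x<0$. So $a\geqslant 1$, and $|A|$ has a moving part $P_A$. Since $h^0(K)=0$, the space $H^0(A)$ injects into the canonical series of a general member of $|H|$. Clifford's theorem gives $P_A\cdot H\geqslant 2a-2$. As $\CV$ contains $H^0(A)\cdot H^0(H)$, the divisor $P-H-P_A$ is effective. Hence
\[
P\cdot H\geqslant x+2a-2,\qquad P^2\geqslant P\cdot H+P\cdot P_A\geqslant x+4a-4 .
\]
Substituting these and $y=2a-2\chi$ into \eqref{chernineq}, we get
\begin{equation}\label{xbound}
x\leqslant a+2-\frac q2 .
\end{equation}

Now let $C'=C-H$. We have $h^2(C')=h^0(A-C)=0$ and $\chi(C')=\chi(A-C)=a+j$. So $r:=\dim|C'|\geqslant a+j-1\geqslant a$. From $5\leqslant p-t=\chi+x-A\cdot C'$ and \eqref{xbound}, we obtain
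\begin{equation}\label{ACbound}
0\leqslant A\cdot C'\leqslant a-2 .
\end{equation}
In particular $a\geqslant 2$ and $y>0$.

Remove the fixed components of $|C'|$ on $\Sigma$, and let $\Gamma$ be a general member of what remains. It passes through $a$ general points, so $H^0(A)$ injects into $H^0(A|_\Gamma)$. If $\Gamma$ were integral, this would give $a\leqslant A\cdot\Gamma+1$, contradicting \eqref{ACbound}. So the system is composed with a pencil, and $\Gamma\equiv kF$ with $F$ integral and $k\geqslant r\geqslant a$. Then \eqref{ACbound} forces $A\cdot F=0$. As $A$ is nef and not numerically trivial, $F^2=0$. Moreover $K\cdot F=-H\cdot F<0$. So $F$ is the general fibre of a morphism $\Sigma\to B$ to a smooth curve of genus $q$, and $\nu(F)$ is a smooth conic.

The system $|\Gamma|$ comes from a linear series of degree $k$ and dimension $r$ on $B$, and
\[
2k\leqslant H\cdot C'=e-x=2a+j+q-1 .
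\]
If this series is special, then $k\geqslant 2r\geqslant 2(a+j-1)$, which gives $2a\leqslant q$. This contradicts \eqref{xbound}, since $x\geqslant 3$. So $k\geqslant r+q\geqslant a+j-1+q$, which gives $j+q\leqslant 1$. Hence $q=0$.

The plane of each conic $\nu(F)$ meets $X$ in a residual line. As $B=\BP^1$ and $V$ contains no rational curves, this line $\ell$ is constant. Projection from $\ell$ therefore maps $\Sigma_0$ onto a plane curve with normalization $B$, say of degree $d$. The surface $\Sigma_0$ is cut out on $X$ by the cone over this curve with vertex $\ell$, so $x=3d$. On a general hyperplane section of $X$, the projection is generically a double cover of $\BP^2$ with quartic discriminant. Thus a general member of $|H|$ on $\Sigma$ is a double cover of $B$ with at most $4d$ branch points, and $y\leqslant 4d-4$. Now \eqref{xbound} gives $3d\leqslant y/2+3\leqslant 2d+1$. So $d=1$ and $y=0$, a contradiction.
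\end{proof}

\section{Ruled components}\label{ruled}

In this section $g\geqslant 1$.

\subsection{Universal family of lines}
The closure $N_e$ of the locus of degree $e\geqslant 2$ covers of lines is irreducible of dimension $2e+2g$, by the irreducibility of Hurwitz spaces and of $V$.

Consider a family $\Phi$ of non-constant genus $g$ maps to $V$. Suppose its general member has degree $k$ onto a curve $B$ of geometric genus $b$. Counting branch points and using Lemma \ref{scroll}, we find
\begin{equation}\label{dimPhi}
\dim\Phi\leqslant(b-1)+(2g-2)-k(2b-2)=2g-2-(2k-1)(b-1).
\end{equation}

\begin{lemma}\label{large}
A large component $\Phi$ satisfies $6\leqslant\delta_\Phi\leqslant g-1$. Conversely, if $V$ contains an integral curve $B$ of geometric genus $b$ with $K_V\cdot B=\delta$, then large components exist for all $g\geqslant 2\delta+4b-3$.
\end{lemma}

\begin{proof}
If $\Phi$ is large, \eqref{dimPhi} gives $\delta_\Phi+(2k-1)(b-1)\leqslant g-1$. This is impossible for $k=1$, when $b=g$. So $\delta_\Phi=kK_V\cdot B\geqslant 6$. For the converse, the genus $g$ double covers of $\widetilde B$ form families of dimension $2g-2-2(2b-2)\geqslant 2\delta+g-1$.
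\end{proof}

\begin{prop}\label{ruledlist}
Let $e\geqslant 2g+3$.
\begin{enumerate}[(i)]
\item The general member of a ruled main component other than $N_e$ has a lift $\tilde f$ such that $\pi\circ\tilde f$ lies in a large component.
\item Let $e\geqslant 3g-1$ and let $\Phi$ be large. Let $N_{e,\Phi}$ be the closure of the locus of degree $e$ maps having a lift $\tilde f$ with $\pi\circ\tilde f\in\Phi$. Then $N_{e,\Phi}$ is irreducible of dimension $2e+\dim\Phi-\delta_\Phi-g+1$. It is contained neither in $N_e$ nor in $N_{e,\Phi'}$ for another large $\Phi'$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Choose a family of lifts $\tilde f$. The maps $\phi=\pi\circ\tilde f$ are non-constant and lie in some component $\Phi$. For fixed $\phi$, the lifts are sections of the $\BP^1$-bundle $\phi^*\CU$ with normal bundle of degree $2e-\delta_\Phi$. Hence
\[
2e\leqslant\dim\Phi+\max\{g,\ 2e-\delta_\Phi+1-g\}.
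\]
By \eqref{dimPhi} we have $\dim\Phi+g\leqslant 3g-2<2e$. So $\Phi$ is large.

(ii) Let $\phi:C\to V$ be any member of $\Phi$. The degree $e$ sections of $\phi^*\CU$ correspond to pairs consisting of $L\in\Pic^e(C)$ and a nowhere vanishing section of $\phi^*T_V\otimes L$, up to scalar. Since $\phi^*\Omega_V$ is globally generated, it contains $\CO_C$ as a subbundle. So $\phi^*T_V\otimes L$ is an extension of line bundles of degrees $e$ and $e-\delta_\Phi\geqslant 2g$. It is therefore globally generated with no $H^1$. The pairs thus form a dense open subset of a projective bundle over the relative Picard variety of $\Phi$, of relative dimension $2e-\delta_\Phi+1-g$ over $\Phi$. A non-constant map to $X$ has finitely many lifts, so the first claim follows.

Suppose $N_{e,\Phi}$ lies in $N_e$ or $N_{e,\Phi'}$. Let $f$ be a general member of $N_{e,\Phi}$, lying over $\phi\in\Phi$, and write it as a limit of general members of the other locus. The corresponding maps to $V$ extend to the limit, because $V$ contains no rational curves. We get a map $\phi':C\to V$, constant or in $\Phi'$, such that $f(z)$ lies on the line $\phi'(z)$ for all $z\in C$. Since $\phi'\neq\phi$, the pair $(\phi,\phi')$ determines $f$. For fixed $C$, the maps $\phi'$ vary in dimension at most $h^0(\phi'^*T_V)\leqslant 2$, as $\Omega_V$ is globally generated. But for fixed $\phi$, the maps $f$ vary in dimension $2e-\delta_\Phi+1-g>2$. This is a contradiction.
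\end{proof}

\subsection{Smooth curves on scrolls}
We keep the notation $b$, $\delta$, $\Sigma_B$ of Lemma \ref{scroll}. Let $C\subset\Sigma_B$ be a smooth curve of genus $g$ with $H\cdot C=e$ and $F\cdot C=k$. Then $C\equiv kH+(e-k\delta)F$, and \eqref{Kscroll} gives
\begin{equation}\label{adj}
-K_{\Sigma_B}\cdot C=2e-k(\delta+2b-2),\qquad 2g-2=(k-1)(2e-k\delta)+k(2b-2).
\end{equation}

\begin{prop}\label{bisection}
Let $e\geqslant g+4$. If the general member of a component of $\CH^{e,g}(X)$ is ruled, then it is the image of a curve $C\subset\Sigma_B$ with $F\cdot C=2$.
\end{prop}

\begin{proof}
A lift embeds the curve in some $\Sigma_B$, with $k\geqslant 1$ and $b\leqslant g$. By Lemmas \ref{AC} and \ref{scroll},
\[
2e\leqslant b-1+\max\{g,\ g-1-K_{\Sigma_B}\cdot C\}.
\]
Since $b-1+g<2e$, this gives $k\delta+(2k-1)(b-1)\leqslant g-1$. As before, $k\geqslant 2$. Moreover $2e-k\delta>g$, so the genus formula in \eqref{adj} forces $k=2$.
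\end{proof}

\begin{prop}\label{construct}
Suppose $b\geqslant 2$, $e\geqslant 3\delta+2b-2$ and $g=e-\delta+2b-1$. Then $\CH^{e,g}(X)$ contains a family of ruled curves of dimension at least $2e$.
\end{prop}

\begin{proof}
Let $D$ be a divisor on $\widetilde B$ of degree $e-2\delta\geqslant 2b+1$. Since $\Sigma_B$ embeds in $X\times\widetilde B$, the divisor $2H+\pi^*D$ is very ample. Its general member $C$ is smooth and connected of degree $e$, and it has genus $g$ by \eqref{adj}.

The map $\Sigma_B\to X$ is finite and birational onto its image, and it embeds each fibre. So the length two subschemes that it fails to embed form a family of dimension at most one. Each of them imposes two conditions on a very ample system. Hence $C$ contains none of them, and $C$ embeds in $X$. It deforms in $\Sigma_B$ in a family of dimension at least
\[
\chi(\CO_C(C))=g-1-K_{\Sigma_B}\cdot C=2e+(e-3\delta-2b+2)\geqslant 2e.\qedhere
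\]
\end{proof}

\begin{lemma}\label{curvesV}
If $X$ is general, then $V$ contains an integral curve with $\delta=360$ and $b=136$. If $X$ is the Fermat cubic, then $V$ contains integral curves with $\delta=3(b-1)$ and $b$ arbitrarily large.
\end{lemma}

\begin{proof}
For general $X$, consider the lines $l$ such that $l+2l'$ is a plane section of $X$ for some line $l'$. By \cite[Theorem C]{LNR21}, they form an irreducible curve numerically equivalent to $8K_V$, whose singular locus consists of $1485$ nodes. As $K_V^2=45$, it has $\delta=360$ and arithmetic genus $1621$. So $b=136$.

Let $X$ be the Fermat cubic and $\zeta$ a primitive cube root of unity. By \cite{Rou11}, the complement of $12$ disjoint elliptic curves in $V$ is the quotient of the complex $2$-ball by a torsion-free lattice $G$. This lattice is commensurable with the projective unitary group of $|z_1|^2+|z_2|^2-|z_3|^2$ over $\BZ[\zeta]$.

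The orthogonal complement of $(1,1,0)$ carries the form $2|u|^2-|v|^2$. This form is anisotropic over $\BQ(\zeta)$, since $2$ is not a norm. Hence the corresponding totally geodesic disc has compact quotient by its stabilizer in $G$. That quotient is the normalization of a curve $B\subset V$. The canonical bundles of the ball and of the disc are the third and second powers of the tautological bundle, so $\delta=\frac32(2b-2)$.

The same holds for every translate of the disc by the unitary group over $\BQ(\zeta)$. The union of these translates is dense in the ball, so we obtain infinitely many curves $B$. Each map $\widetilde B\to V$ has normal sheaf of degree $2b-2-\delta<0$, so it is an isolated point of its moduli space by Lemma \ref{AC}. Therefore only finitely many of these curves have a given genus.
\end{proof}

\section{Balanced components}\label{balanced}

\subsection{Sweeping out surfaces}
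We use the notation $T\subset H^0(N)$ of Section \ref{prelim}. The next lemma adapts the construction of \cite{She12} to families that may be obstructed.

\begin{lemma}\label{sweep}
Let $W$ be a family of birational maps to $X$, of dimension $n$. Suppose that at a general point there is a line subbundle $L\subset N$ such that $T_L=T\cap H^0(L)$ has dimension $r\geqslant n/2+1$. Then there is a rational map $w\mapsto\Sigma_w$ from $W$ to a linear system on $X$ with the following properties. The surface $\Sigma_w$ is integral and contains the curve parametrized by $w$, and the general fibres of the map have dimension at least $r$.
\end{lemma}

\begin{proof}
The subbundle $L$ is unique since $r>n/2$. The image of $T$ in $H^0(N/L)$ has dimension $m=n-r\leqslant r-2$. So for $k\in\{m,m+1\}$ and general points $p_i$,
\[
T(-p_1-\dots-p_k)=T_L(-p_1-\dots-p_k)\neq 0 .
\]
Let $z=(w,p_1,\dots,p_k)\in\CC^k$ be general, and let $Z$ be the component through $z$ of the fibre of $ev_k$. At every general point of $Z$, the tangent space to $Z$ generates a subsheaf of $N$ of rank one. So the curves parametrized by $Z$ sweep out an integral surface $\Sigma(z)$.

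For $k=m+1$, forgetting any one of the points sends $Z$ into the corresponding fibre component for $k=m$. The two surfaces are then nested, hence equal. Exchanging the points one at a time, we see that $\Sigma(z)=\Sigma_w$ depends only on $w$.

The map $w\mapsto\Sigma_w$ is constant on the image of $Z$. So its differential kills $T_L(-p_1-\dots-p_m)$ for all general $p_i$. These subspaces span $T_L$. Indeed, $m$ general points impose independent conditions on any given hyperplane of $T_L$, so that hyperplane cannot contain $T_L(-p_1-\dots-p_m)$. By generic smoothness, the general fibres have dimension at least $r$.
\end{proof}

\begin{prop}\label{semistable}
Let $W$ be a family of birational maps to $X$ of degree $e$ and genus $g\geqslant 0$, whose general member is not ruled. Suppose $n=\dim W\geqslant\max\{2e,\ e+g+4\}$. Then $n=2e$, and the general member is an immersion with semistable normal bundle and $H^1(N)=0$.
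\end{prop}

\begin{proof}
\emph{Step 1: at a general point there is no line subbundle $L\subset N$ for which $r=\dim T_L$ satisfies $r\geqslant n/2+1$ and $r>g$.}

Suppose there is one. Let $\CP$ be the closure of the image of the map in Lemma \ref{sweep}, and let $p=\dim\CP$. A component of a general fibre has dimension $n-p\geqslant r$, and its curves cover a surface $\Sigma_0$. If $\Sigma_0$ were a scroll, a general such curve would lift to $\Sigma_B$ by Lemma \ref{scroll}, and so would be ruled. We are therefore in the setting of Section \ref{surfaces}.

Lift the curves of the fibre to $\Sigma$. Let $C\subset\Sigma$ be the image of a general one, and put $t=(K+H)\cdot C$. Then $C^2\geqslant 0$. Since $n-p>g$, Lemma \ref{AC} gives $K\cdot C<0$ and
\begin{equation}\label{fibre}
n-p\leqslant g-1+e-t\leqslant 2e-c,
\end{equation}
where $c=e+t+1-p_a(C)$. From $n\geqslant 2e$ we get $c\leqslant p$. From $n-p\geqslant r\geqslant e+1$ we get $c\leqslant e-1$. Theorem \ref{key} now gives $p\leqslant t+4$. Then $n\leqslant e+g+3$ by \eqref{fibre}, a contradiction.

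\smallskip
\noindent\emph{Step 2: $H^1(N)=0$.} Otherwise there is a nonzero map from $N$ to the canonical bundle of the domain. Its kernel is a line subbundle $L$ with $N/L$ special. Let $r=\dim T_L$. Then $m=n-r\leqslant h^0(N/L)\leqslant g$. By Step 1 we must have $r\leqslant g+1$. Both $r$ and $m$ are then positive, so $\deg L\geqslant 2r-2$ and $\deg N/L\geqslant 2m-2$. Adding these gives $2e+2g-2\geqslant 2n-4$. So $n\leqslant e+g+1$, a contradiction.

\smallskip
\noindent\emph{Step 3.} Let $\tau$ be the length of the torsion of $N_f$. Then $2e\leqslant n\leqslant h^0(N)=2e-\tau$. So $n=2e$, the map $f$ is an immersion, and $T=H^0(N)$. In particular $e\geqslant g+4$. A destabilizing line subbundle would have degree at least $e+g$, and hence at least $e+1$ sections. Step 1 excludes this.
\end{proof}

\subsection{Curves in hyperplane sections}

\begin{lemma}\label{hyperplane}
Let $g\geqslant 1$ and $e\geqslant g+3$. There is a family of birational immersions of degree $e$ and genus $g$, of dimension $e+g+3$, whose general member is not ruled and has a line subbundle of degree $e+2g-2$ in its normal bundle.
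\end{lemma}

\begin{proof}
Let $S$ be a smooth hyperplane section of $X$, and write $e=3k+i$ with $0\leqslant i\leqslant 2$. Let $Y\subset S$ be the union of $k$ general tangent plane sections, together with a line if $i=1$ or a smooth conic if $i=2$. This is a connected nodal curve with rational components. Its arithmetic genus is $3\binom k2+1$ if $i=0$, and $3\binom k2+ik$ otherwise. In each case it is at least $e-3$. So $Y$ has a connected partial normalization $Y'$ of arithmetic genus $g$.

The unramified map $Y'\to S$ has normal bundle $\omega_{Y'}(H)$. The subsheaf of sections vanishing at the nodes is the pushforward of $\omega(H)$ from the normalization, so it has no $H^1$. Hence the map is unobstructed and its nodes can be smoothed. We obtain a birational immersion $f:C\to S$ from a smooth genus $g$ curve. Its normal bundle in $X$ is an extension
\[
0\to\omega_C(H)\to N\to\CO_C(H)\to 0 .
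\]

Since $H^1(\omega_C(H))=0$, the map moves in $S$ in a smooth family of dimension $e+g-1$, and it follows every deformation of the hyperplane. The image spans the hyperplane because $e\geqslant 4$. This gives a family of dimension $e+g+3$. Its tangent space contains $H^0(\omega_C(H))$ and maps onto the space of linear forms in $H^0(\CO_C(H))$. So it generates $N$, and Lemma \ref{notruled} applies.
\end{proof}

\subsection{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{dim}]
A family of larger dimension would contradict Proposition \ref{semistable}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be a main component whose general member $f$ is not ruled.

Suppose first that $f$ is birational. As $\dim M\geqslant 2e\geqslant e+g+4$, Proposition \ref{semistable} applies. So $M$ is generically smooth of dimension $2e$, and $f$ is an immersion with semistable normal bundle. By Lemma \ref{interp}, $ev_e$ is dominant. By the same lemma, over a dense open subset of $M$ the map $ev_2$ is smooth at pairs of distinct points. The pairs with equal images thus form a locus of dimension at most $2e+2-3<2e$. So $f$ is an embedding, and $M$ is balanced.

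Suppose next that $f$ has degree $k\geqslant 2$ over a birational map $h$ of degree $e_0=e/k$ and genus $b$. Then $h$ is not ruled, and in particular $e_0\geqslant 2$. Let $n_0$ be the dimension of a main component containing the maps $h$. Counting branch points gives
\begin{equation}\label{cover}
2e\leqslant n_0+(2g-2)-k(2b-2).
\end{equation}
Since $e\geqslant g+4$, we get $n_0\geqslant 10+k(2b-2)$. If $b\geqslant 1$ and $e_0\leqslant b+3$, then Theorem \ref{dim} gives $n_0\leqslant 2b+6$, which is too small. So either $b=0$, or $e_0\geqslant b+4$ and $h$ lies in a balanced component. In both cases $n_0=2e_0$, and \eqref{cover} becomes $(k-1)(e_0-1)+kb\leqslant g$. It follows that
\[
e=ke_0\leqslant 2(k-1)(e_0-1)+2\leqslant 2g+2 .
\]

The general member of a balanced component is not ruled, by Lemmas \ref{interp} and \ref{notruled}. So the three types are mutually exclusive.

Being birational and being non-ruled are open conditions. So for $e\geqslant g+4$, any component containing the family of Lemma \ref{hyperplane} is balanced. For $e=g+3$, that family has dimension $2e$, so it is dense in a component by Theorem \ref{dim}. If $g\geqslant 2$, its normal bundles are unstable because $e+2g-2>e+g-1$. This component is of none of the three types.
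\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
Since $e\geqslant 2g+3$, every main component is balanced or ruled by Theorem \ref{main}. An irreducible family of ruled maps of dimension at least $2e$ cannot lie in a balanced component, since it would be dense there. So $N_e$ lies in a ruled component, and so does each $N_{e,\Phi}$.

For $g\leqslant 6$ there are no large components, by Lemma \ref{large}. So (i) follows from Proposition \ref{ruledlist}(i). In general there are finitely many, because $\delta_\Phi\leqslant g-1$. For $e\geqslant 3g-1$, Proposition \ref{ruledlist} shows that every ruled component is $N_e$ or some $N_{e,\Phi}$, and that no $N_{e,\Phi}$ lies in another of these loci. Nor does $N_e$ lie in any $N_{e,\Phi}$, since it has larger dimension by \eqref{dimPhi}. This proves (ii).

Part (iii) follows from Lemma \ref{large}. The lines through an Eckardt point form a curve with $b=1$ and $\delta=3$.
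\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
The scheme $\CH^{e,g}(X)$ is the open locus in $\overline{M}_{g,0}(X,e)$ of embeddings of smooth curves. By Theorem \ref{main} it has a balanced component, and every component that is not balanced is ruled. Proposition \ref{bisection} gives the first claim.

When $e\geqslant g+4$, a family as in Proposition \ref{construct} cannot lie in a balanced component, so it makes $\CH^{e,g}(X)$ reducible. Apply that proposition to the curves of Lemma \ref{curvesV}. The values $(\delta,b)=(360,136)$ give $e\geqslant 1350$ and $g=e-89$. The values $(\delta,b)=(3k,k+1)$ allow $e=11k$ and $g=10k+1$, and then $e\geqslant g+4$ for $k\geqslant 5$.
\end{proof}

\end{document}
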